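\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Existence and consistency of maximum likelihood estimators\\
of large Toeplitz covariance matrices
\footnote{AMS subject classification. Primary: 62M15, 62H12. Secondary: 60D05, 15B05.}
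\footnote{Keywords and phrases: Toeplitz matrices, maximum likelihood threshold,
stationary time series, long-range dependence, real-rooted polynomials.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This work determines the order of the number $K$ of independent trajectories of
length $n$ needed for the Gaussian maximum likelihood estimator of a Toeplitz
covariance matrix to exist. Although the model has only $O(n)$ parameters, $K$
must grow linearly in $n$: for every true covariance matrix, the likelihood is
unbounded with probability exponentially close to one when
$K\le(1/4-\varepsilon)n$. The classical sufficient condition $K\ge n/2$ is shown
to be exact in the worst case, but not for a fixed process. For a class of
spectral densities covering short- and long-range dependence, $K\ge0.4996\,n$
already gives existence and consistency. The main technical result is a uniform
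lower bound for the sample covariance form on the cone of polynomials with all
roots on the unit circle. For series with two or more components, the threshold
is found exactly and equals that of the unstructured model.
\end{abstract}

\section{Introduction}\label{s:intro}

The covariance matrix of consecutive observations of a stationary time series is
a Toeplitz matrix. Its estimation is a basic step in spectral analysis,
prediction and array processing. Maximizing the Gaussian likelihood over all
positive definite Toeplitz matrices is the most direct approach. It was proposed
by \cite{BLW} and requires no bandwidth, model order or smoothness assumption.
The set of admissible matrices is open, however, and the likelihood may tend to
infinity at its boundary. This paper asks how much data are needed for the
estimator to exist.

We consider independent centered Gaussian vectors $X_1,\dots,X_K$ in $\KK^n$,
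where $\KK=\RR$ or $\KK=\CC$, with covariance matrix $R$. Let $\cT$ be the set of
positive definite $n\times n$ Hermitian Toeplitz matrices with entries in $\KK$,
and suppose that $R\in\cT$. Up to normalization, the log-likelihood is
\begin{equation}\label{eq:lik}
\ell(S)=-\log\det S-\tr(S^{-1}\widehat R),\qquad
\widehat R=\frac1K\sum_{k=1}^KX_kX_k^*,\qquad S\in\cT .
\end{equation}
A maximum likelihood estimator (MLE) is a global maximizer of $\ell$ over $\cT$.

The existence question goes back to \cite{BLW} and \cite{FM}. The latter showed
that $\ell$ is unbounded whenever the data lie in the range of a singular
positive semidefinite Toeplitz matrix, and proposed to avoid this by allowing
only matrices with a nonnegative definite circulant extension; see also
\cite{DMS}. In the other direction, averaging $\widehat R$ with its
time reversal gives an invertible matrix once $K\ge n/2$, and the MLE then exists
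almost surely; see \cite{Nitzberg} for this device. These facts leave the range
$1\le K<n/2$ undecided. It is the range of main interest, since other estimators
exploit the Toeplitz structure with a number of trajectories that is
polylogarithmic in $n$ \citep{ELMM}, or with a single trajectory under smoothness
assumptions \citep{CRZ}.

We show that the MLE has no such property. About $n/4$ trajectories are
necessary, whatever the matrix $R$. On the other hand, for the usual short- and
long-range dependent models, a proportion of $n$ strictly below $1/2$ suffices
for existence and also for consistency. The sample size threshold is thereby
located within a factor of two. We do not identify its exact constant for a
fixed univariate process. We do obtain exact thresholds in two other settings,
namely uniformly over $R$, and for multivariate series.

Section \ref{s:model} describes the model and the assumptions. Section
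\ref{s:main} explains the argument, states the results and relates them to
earlier work. Section \ref{s:concl} lists the remaining questions. The results
are proved in Appendix \ref{a:main}, using technical lemmas from Appendix
\ref{a:tech}.

\smallskip
\textit{Notation:} The spectral and Frobenius norms are $\|\cdot\|$ and
$\|\cdot\|_F$, and $A\succcurlyeq0$ means that $A$ is positive semidefinite.
Coordinates are indexed by $0,\dots,n-1$. We write
$\av f=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,d\theta$ and $x_+=\max\{x,0\}$. Positive
constants $c,C$ may change from line to line and do not depend on $n$ or $K$.

\section{Model and assumptions}\label{s:model}

For $u\in\CC^n$, set
\[
u(z)=\sum_{k=0}^{n-1}u_kz^k,\qquad
f_u(\theta)=e^{-i\sigma\theta}u(e^{i\theta}),\qquad \sigma=\frac{n-1}2 .
\]
A finite measure $\mu$ on $[0,2\pi)$ defines a Toeplitz matrix $T(\mu)$ through
$u^*T(\mu)u=\int|f_u|^2d\mu$. The following assumption is in force for all
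univariate results.

\begin{assumption}\label{as:gauss}
The vectors $X_1,\dots,X_K$ are independent, centered and Gaussian with
covariance matrix $R\in\cT$, where $n\ge2$. For $\KK=\CC$, they are circularly
symmetric.
\end{assumption}

The second assumption is needed only in Proposition \ref{p:exist}.

\begin{assumption}\label{as:spec}
We have $R=T(h\,d\theta/2\pi)$, where the spectral density $h$ does not depend on
$n$, is integrable and almost everywhere continuous, and satisfies $h\ge\omega^2$
for a real trigonometric polynomial $\omega\not\equiv0$. For $\KK=\RR$, the
function $h$ is even.
\end{assumption}

\begin{remark}
Assumption \ref{as:spec} allows both poles and zeros. It holds for fractional
Gaussian noise and for stationary ARMA and FARIMA series with memory parameter in
$(-1/2,1/2)$. Thus the condition number of $R$ need not be bounded in $n$.
\end{remark}

The real and complex cases are handled together by means of the integers
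\begin{equation}\label{eq:MD}
(M,D)=\begin{cases}(K,\lceil n/2\rceil),&\KK=\RR,\\(2K,n),&\KK=\CC.\end{cases}
\end{equation}
They will count real linear constraints and real unknowns, respectively.
Estimation error is measured by Stein's loss
\[
\cL(S)=\tr(S^{-1}R)-\log\det(S^{-1}R)-n ,
\]
which is proportional to the Kullback--Leibler divergence between the Gaussian
laws with covariance matrices $R$ and $S$.

\section{Main results}\label{s:main}

Section \ref{s:idea} translates the existence question into one about
polynomials. The univariate and multivariate results are stated in Sections
\ref{s:stat} and \ref{s:multi}, and discussed in Section \ref{s:comp}.

\subsection{Proof idea}\label{s:idea}

Introduce the real vector spaces
\[
\cU=\{u\in\CC^n:\ u_{n-1-k}=\overline{u_k}\ \text{for all }k\},\qquad
\cU^+=\cU\cap\RR^n,\qquad \cU^-=\cU\cap i\RR^n .
\]
Their dimensions are $n$, $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. They
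consist of those $u$ for which $f_u$ is real, real and even, and real and odd.
Let $\cV=\{\cU\}$ if $\KK=\CC$ and $\cV=\{\cU^+,\cU^-\}$ if $\KK=\RR$. The central
object is the cone
\[
\cZ=\{u\in\cU:\ u(z)\text{ has degree $n-1$ and all its roots have modulus }1\}
\cup\{0\}.
\]
It is symmetric and not convex in general. It is closed, because its elements
satisfy $|u_k|\le\binom{n-1}{k}|u_{n-1}|$.

The kernel of a singular positive semidefinite Toeplitz matrix always contains a
nonzero element of $\cZ$. As a consequence, $\ell$ is unbounded if some $u\in\cZ$
with simple roots is orthogonal to the data, and $\ell$ attains its maximum if no
nonzero $u\in\cZ$ is. Orthogonality to the data amounts to $M$ Gaussian linear
equations. We therefore need to know when a random subspace meets $\cZ$.

To show that it does, we find a large convex part of $\cZ$. A quadrature rule
adapted to $R$ makes the values of $f_u$ at the nodes into orthogonal
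coordinates. Alternating signs at the nodes force all roots onto the circle. Thus
$\cZ$ contains an orthant in the geometry of $R$, and the probability of meeting
an orthant is known exactly.

To show that it does not, we bound $u^*\widehat Ru/u^*Ru$ from below, uniformly on
$\cZ$. This requires that a Gaussian vector be far from $\cZ$. For
$u\in\cZ\setminus\{0\}$, the inequality $|f_u'|\ge\sigma|f_u|$ holds on exactly
one half of the circle. For a Gaussian polynomial, it holds on about one third.
We convert this discrepancy into a bound on the distance.

\subsection{Statements}\label{s:stat}

The first result is non-asymptotic, and its bound does not depend on $R$.

\begin{proposition}\label{p:non}
Under Assumption \ref{as:gauss}, with $M,D$ as in \eqref{eq:MD},
\begin{equation}\label{eq:wendel}
\Prob\Big(\sup_{\cT}\ell=\infty\Big)\ \ge\
2^{-(D-1)}\sum_{j=M}^{D-1}\binom{D-1}{j}.
\end{equation}
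In particular, if $K\le(1/4-\varepsilon)n$ for some $\varepsilon>0$, the MLE
exists with probability at most $\exp(-4\varepsilon^2n)$.
\end{proposition}

For example, the MLE based on one real trajectory exists with probability at most
$2^{1-\lceil n/2\rceil}$. The next result shows that the linear order in
Proposition \ref{p:non} is attained with a constant below $1/2$.

\begin{proposition}\label{p:exist}
Suppose that Assumptions \ref{as:gauss} and \ref{as:spec} hold. There are
constants $c,C,n_0>0$, depending only on $h$, with the following property. If
$n\ge n_0$ and $K\ge0.4996\,n$, then with probability at least $1-Ce^{-cn}$ the
MLE exists, and every MLE $\widehat S$ satisfies
\begin{equation}\label{eq:cons}
\frac1n\,\cL(\widehat S)\le C\,\frac{\log n}{\sqrt n}.
\end{equation}
\end{proposition}

\begin{remark}
The constant $0.4996$ is not optimized. What matters is that it is smaller than
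$1/2$ and is the same for all $h$. For $K<\lfloor n/2\rfloor$, the matrix
$\widehat R$ remains singular even after averaging with its time reversal, so the
usual existence argument does not apply.
\end{remark}

The spectral density must be held fixed in Proposition \ref{p:exist}. Indeed,
nothing can be gained over the classical condition uniformly in $R$.

\begin{proposition}\label{p:unif}
Suppose that Assumption \ref{as:gauss} holds. If $K\ge\lceil n/2\rceil$, the MLE
exists almost surely. If $K<\lceil n/2\rceil$, then
$\sup_{R\in\cT}\Prob(\sup_\cT\ell=\infty)=1$.
\end{proposition}

The first assertion is the classical one. The supremum in the second is
approached by sums of sinusoids in weak white noise.

\subsection{Multivariate series}\label{s:multi}

Suppose now that each $X_k\in\KK^{pn}$ stacks $n$ consecutive values of a
$p$-dimensional stationary series. Let $\cT_p$ be the set of positive definite
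block Toeplitz matrices over $\KK$ with $n\times n$ blocks of size $p\times p$,
and define $\ell$ on $\cT_p$ as in \eqref{eq:lik}.

\begin{proposition}\label{p:multi}
Let $p\ge2$, and let the data be as in Assumption \ref{as:gauss}, but with
$R\in\cT_p$. If $K\ge pn$, then $\ell$ attains its maximum on $\cT_p$ almost
surely. If $K<pn$, then $\sup_{\cT_p}\ell=\infty$ almost surely.
\end{proposition}

As far as existence is concerned, stationarity thus saves no observations at all
once there are two components.

\subsection{Comparison to existing results}\label{s:comp}

\textit{\cite{FM}:} Their range condition is the mechanism behind all our
non-existence results. We determine how often it holds. To our knowledge, neither
the necessity of a linearly growing $K$ for every $R$, nor existence with high
probability for $K/n$ bounded below $1/2$, has been established before.

\textit{\cite{ZUR}:} For general linear covariance models, these authors show that
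the likelihood is well behaved when $K$ exceeds a sufficiently large multiple of
$n$. Their argument relies on the extreme eigenvalues of the Wishart matrix. In
Proposition \ref{p:exist}, this matrix may have more than $n/2$ zero eigenvalues,
and a bound restricted to $\cZ$ replaces the bound on its smallest eigenvalue.

\textit{Other models:} The probability in \eqref{eq:wendel} is that of
\cite{Wendel} and \cite{Cover}. Arguments about random subspaces meeting cones
have been used for the existence of the MLE in logistic regression by \cite{CS},
where the cone is convex and the threshold can be computed exactly. The points
specific to the present problem are the orthant contained in $\cZ$ and the width
of the nonconvex cone $\cZ$ itself.

\section{Conclusions}\label{s:concl}

The unrestricted Toeplitz MLE needs a number of trajectories proportional to
their length. With few trajectories, a likelihood-based method must therefore
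restrict the parameter set, add a penalty, or settle for a local maximum.

Two questions are not resolved here. For a fixed spectral density, we have not
shown that there is a single critical ratio $K/n$, only that the transition takes
place between $1/4$ and $0.4996$. We also do not expect the rate in
\eqref{eq:cons} to be optimal.

\appendix

\section{Proofs of the main results}\label{a:main}

We use Carath\'eodory's theorem \citep[Chapter 4]{GS} in the following form. A
positive semidefinite $n\times n$ Toeplitz matrix of rank $r<n$ equals $T(\mu)$
for a unique measure $\mu$, and $\mu$ consists of exactly $r$ atoms. By
uniqueness, $\mu$ is invariant under $\theta\mapsto-\theta$ (mod $2\pi$) if the
matrix is real.

For $V\in\cV$, the form $u^*Rv$ is a real inner product on $V$. Write
$Q(u)=u^*Ru$. If $y$ is the coordinate vector of $u\in V$ in a $Q$-orthonormal
basis, then
\begin{equation}\label{eq:gamma}
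u^*\widehat Ru=\|\Gamma y\|^2/M ,
\end{equation}
where $\Gamma$ is an $M\times\dim V$ matrix of independent standard normal
variables. For $\KK=\RR$, the entries of $\Gamma y$ are $u^*X_k$, multiplied by
$i$ if $V=\cU^-$. For $\KK=\CC$, they are the real and imaginary parts of
$\sqrt2\,u^*X_k$. These are independent as processes on $\cU$, by circular
symmetry and because $u^*Rv$ is real.

Finally, put $W=R^{-1/2}\widehat RR^{-1/2}$ and, for $S\in\cT$, put
$B=R^{1/2}S^{-1}R^{1/2}$. Then
\begin{equation}\label{eq:likB}
\ell(S)=\log\det B-\tr(BW)-\log\det R .
\end{equation}

\begin{lemma}\label{l:unb}
Suppose that $u\in V\in\cV$, that $u(z)$ has $n-1$ distinct roots on the unit
circle, and that $u^*X_k=0$ for all $k$. Then $\sup_\cT\ell=\infty$.
\end{lemma}

\begin{proof}
Let $\mu$ put unit mass at the argument of each root, and let $S_0=T(\mu)$. Its
kernel is spanned by $u$. It is real when $\KK=\RR$, since the roots then come in
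conjugate pairs. The data lie in the range of $S_0$, so
$\ell(S_0+\varepsilon I)=-\log\varepsilon+O(1)$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{l:coerc}
Suppose that, for some $s>0$,
\begin{equation}\label{eq:RE}
u^*\widehat Ru\ge s\,Q(u)\qquad\text{for all }u\in\cZ\cap V,\ V\in\cV .
\end{equation}
Then $\tr(B^jW)\ge s\|B\|^j$ for every $S\in\cT$ and $j=1,2$, and the MLE exists.
\end{lemma}

\begin{proof}
Let $\lambda=\|B\|$. The Toeplitz matrix $S-R/\lambda$ is positive semidefinite
and singular. Let $\varphi_1,\dots,\varphi_r$ be the atoms of its measure. Its
kernel contains the coefficient vector of
$(z-1)^{n-1-r}\prod_{j\le r}(z-e^{i\varphi_j})$, which is real when $\KK=\RR$. A
scalar multiple $u$ of this vector satisfies $Q(u)=1$ and lies in $\cZ\cap V$ for
some $V\in\cV$. Since $Su=Ru/\lambda$, the unit vector $v=R^{1/2}u$ satisfies
$Bv=\lambda v$. Hence $B^j\succcurlyeq\lambda^jvv^*$, and
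$\tr(B^jW)\ge\lambda^ju^*\widehat Ru\ge s\lambda^j$.

By \eqref{eq:likB}, $\ell(S)\le\log\det B-s\|B\|-\log\det R$. On a superlevel set
of $\ell$, the eigenvalues of $B$ are therefore bounded away from zero and
infinity. Such a set is compact in $\cT$, so the maximum is attained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:non}]
We first construct the quadrature rule. Let $\mathbf 1$ be the vector of ones, so
that $T(\delta_0)=\mathbf 1\mathbf 1^*$, and let
$w_0=1/(\mathbf 1^*R^{-1}\mathbf 1)$. Then $R-w_0\mathbf 1\mathbf 1^*$ is a
positive semidefinite Toeplitz matrix of rank $n-1$. Its $n-1$ atoms differ from
$0$, because $R$ has rank $n$. Thus
\begin{equation}\label{eq:quad}
Q(u)=\sum_{j=0}^{n-1}w_j|f_u(\theta_j)|^2,\qquad w_j>0,\qquad
0=\theta_0<\dots<\theta_{n-1}<2\pi ,
\end{equation}
and the nodes and weights are symmetric when $\KK=\RR$.

\textit{Complex case:} By \eqref{eq:quad}, the numbers
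$y_j=(-1)^j\sqrt{w_j}f_u(\theta_j)$, $0\le j<n$, are orthonormal coordinates on
$(\cU,Q)$. If all are positive, then $f_u$ has a zero between any two consecutive
nodes. So $u(z)$ has $n-1$ distinct roots on the circle.

\textit{Real case:} By symmetry, $\pi$ is a node exactly when $n$ is even, and the
nodes in $[0,\pi)$ are $\theta_0,\dots,\theta_{D-1}$. For even $n$, every
$u\in\cU^+$ satisfies $u(-1)=0$. Hence, on the $D$-dimensional space $\cU^+$,
\[
Q(u)=w_0f_u(0)^2+2\sum_{j=1}^{D-1}w_jf_u(\theta_j)^2 .
\]
Thus $y_0=\sqrt{w_0}f_u(0)$ and $y_j=(-1)^j\sqrt{2w_j}f_u(\theta_j)$,
$1\le j<D$, are orthonormal coordinates. If all are positive, then $f_u$ has $D-1$
zeros in $(0,\pi)$. Together with their conjugates, and with the root $-1$ when
$n$ is even, they give $n-1$ distinct roots on the circle.

In both cases, \eqref{eq:gamma} and Lemma \ref{l:unb} show that $\ell$ is
unbounded if $\Gamma y=0$ has a solution with positive entries. This happens if
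the origin is interior to the convex hull of the $D$ columns of $\Gamma$. By
\cite{Wendel}, for $D$ independent standard normal vectors in $\RR^M$ this event
has probability
\[
1-2^{-(D-1)}\sum_{j=0}^{M-1}\binom{D-1}{j},
\]
which proves \eqref{eq:wendel}.

If $K\le(1/4-\varepsilon)n$, then $M\le(1/2-2\varepsilon)D$. Hoeffding's
inequality bounds the probability that a $\mathrm{Bin}(D-1,1/2)$ variable is at
most $M-1$ by $\exp(-8\varepsilon^2D)\le\exp(-4\varepsilon^2n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
\textit{Existence:} Fix $V\in\cV$ and put $d=\dim V$. Identify $(V,Q)$ with
$\RR^d$. Let $\mathcal S$ be the set of unit vectors in $\cZ\cap V$, let $g$ be
standard normal in $\RR^d$, and let $w=\E\max_{y\in\mathcal S}g^\top y$. Gordon's
inequality \citep{Gordon}, combined with Gaussian concentration, states that
\begin{equation}\label{eq:gordon}
\Prob\Big(\min_{y\in\mathcal S}\|\Gamma y\|<\sqrt{M-1}-w-t\Big)\le e^{-t^2/2},
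\qquad t\ge0 .
\end{equation}
Since $\cZ\cap V$ is a closed symmetric cone,
$(\max_{y\in\mathcal S}g^\top y)^2=\|g\|^2-\dist(g,\cZ\cap V)^2$. Lemma
\ref{l:dist} therefore gives $w^2\le(1-\pi/3888+o(1))d$.

Now $1-\pi/3888<0.999192$, whereas $M\ge(0.9992-O(1/n))d$. So there is an absolute
constant $\delta>0$ such that $\sqrt{M-1}-w\ge2\delta\sqrt M$ for $n\ge n_0$. Take
$t=\delta\sqrt M$ in \eqref{eq:gordon}. By \eqref{eq:gamma}, condition
\eqref{eq:RE} holds with $s=\delta^2$, with probability at least $1-2e^{-cn}$.
Lemma \ref{l:coerc} then yields existence.

\textit{Consistency:} We work on the intersection of this event with the event in
Lemma \ref{l:dev}. Let $S$ be any MLE, and write $\Lambda=\max\{1,\|B\|\}$ and
$\cL=\cL(S)=\tr B-\log\det B-n$. The derivatives of $\ell$ at $S$ in the Toeplitz
directions $S$ and $R$ vanish. This gives
\[
\tr(BW)=n,\qquad \tr(B^2W)=\tr B .
\]
By Lemma \ref{l:coerc}, $\|B\|\le n/s$ and
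\begin{equation}\label{eq:Lam}
\Lambda^2\le1+\tr B/s .
\end{equation}
In particular, $\|B\|\le n^2$ for large $n$, and Lemma \ref{l:dev} applies to $S$.
The inequality $\ell(S)\ge\ell(R)$ can be rearranged as
$\cL\le\tr((B-I)(I-W))$. Hence
\begin{equation}\label{eq:basic}
\cL\le C\big(\|B-I\|_F\sqrt{\log n}+\Lambda\log n\big).
\end{equation}
For $x>0$, we have
\[
(x-1)^2\le2\max\{1,x\}(x-\log x-1),\qquad x\le2(x-\log x-1)+2 .
\]
Summing over the eigenvalues of $B$ gives $\|B-I\|_F^2\le2\Lambda\cL$ and
$\tr B\le2\cL+2n$. The first of these bounds turns \eqref{eq:basic} into
$\cL\le C\Lambda\log n$. The second, with \eqref{eq:Lam}, then gives
$\Lambda^2\le C(\Lambda\log n+n)$. So $\Lambda\le C\sqrt n$ and
$\cL\le C\sqrt n\log n$, which is \eqref{eq:cons}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unif}]
If $K\ge\lceil n/2\rceil$, then $M\ge\dim V$ for every $V\in\cV$. The matrix
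$\Gamma$ in \eqref{eq:gamma} is almost surely injective, so \eqref{eq:RE} holds
with a random $s>0$, and Lemma \ref{l:coerc} applies.

Let $K<\lceil n/2\rceil$, so that $M\le D-1$. Take $V=\cU$ if $\KK=\CC$ and
$V=\cU^+$ if $\KK=\RR$. Let $u^0\in V$ correspond to $1+z^{n-1}$, and let
$R_0=T(\mu)$, where $\mu$ has unit masses at the arguments of its roots. For
$R=R_0+\varepsilon I$, represent the data as
$X_k=R_0^{1/2}Z_k+\sqrt\varepsilon Z_k'$, with independent standard Gaussian
vectors $Z_k,Z_k'$ in $\KK^n$.

The equations $u^*X_k=0$ can be written as $\Gamma_\varepsilon u=0$, for a real
linear map $\Gamma_\varepsilon:V\to\RR^M$ that is continuous in
$\varepsilon\ge0$. We have $\Gamma_0u^0=0$. The rows of $\Gamma_0$ are independent
Gaussian functionals whose covariance form on $V$ has rank $D-1\ge M$. So
$\Gamma_0$ is almost surely onto, and there are
$u^\varepsilon\in\ker\Gamma_\varepsilon$ with $u^\varepsilon\to u^0$. The $n-1$
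sign changes of $f_{u^0}$ persist under small perturbations in $V$. By Lemma
\ref{l:unb}, almost surely $\ell$ is unbounded for all small $\varepsilon>0$. The
probability of unboundedness therefore tends to one as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:multi}]
If $K\ge pn$, then $\widehat R$ is almost surely positive definite, and the
superlevel sets of $\ell$ in $\cT_p$ are compact.

Let $K<pn$. Identify $u\in\KK^{pn}$ with the vector polynomial
$U(z)=\sum_{k<n}u_kz^k$, $u_k\in\KK^p$, and likewise $v$ with $V(z)$. Define
$F=\|U\|^2I_p-UU^*\succcurlyeq0$, evaluated at $z=e^{i\theta}$, and define $S_u$ by
\[
v^*S_uv=\av{V^*FV}=\big\langle\|U\|^2\|V\|^2-|U^*V|^2\big\rangle .
\]
The $(j,k)$th block of $S_u$ is $\av{e^{i(k-j)\theta}F}$. So $S_u$ is positive
semidefinite and block Toeplitz, and it is real if $u$ is real. By the equality
case of the Cauchy--Schwarz inequality, its kernel is that of the linear map
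\[
v\longmapsto(U_aV_b-U_bV_a)_{1\le a<b\le p},
\]
where $U_a,V_a$ denote the component polynomials. This kernel contains $u$. For
$U=(1,z^{n-1},0,\dots,0)$, it is spanned by $u$, since $V_2=z^{n-1}V_1$ forces
$V_1$ to be constant. Hence some minor of order $pn-1$ of the map is a nonzero
polynomial in $u$. It follows that $\ker S_u$ is spanned by $u$ for all $u$
outside a cone of Lebesgue measure zero.

Project an independent standard Gaussian vector onto the orthogonal complement of
$R^{-1/2}X_1,\dots,R^{-1/2}X_K$, and call the result $y$. It is almost surely
nonzero, and its direction is uniformly distributed by rotation invariance. Thus
$u=R^{-1/2}y$ almost surely avoids the exceptional cone, and $u^*X_k=0$ for all
$k$. The data lie in the range of $S_u$, so $\ell(S_u+\varepsilon I)\to\infty$ as
$\varepsilon\downarrow0$.
\end{proof}

\section{Some technical results and their proofs}\label{a:tech}

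Section \ref{a:dist} bounds the distance from a Gaussian vector to $\cZ$. Section
\ref{a:conc} gives the uniform concentration inequality used for consistency.

\subsection{Distance to the cone}\label{a:dist}

In this section, we identify $u\in\cU$ with $f=f_u$ and write $\dot f=f'/\sigma$.
The first lemma is a periodic form of Boole's identity \citep{Boole,Loomis}.

\begin{lemma}\label{l:boole}
For every $f\in\cZ$, we have $\av{\mathbf 1_{\{|\dot f|\ge|f|\}}}\ge1/2$.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. If $e^{i\varphi_1},\dots,e^{i\varphi_{n-1}}$ are the
roots, then $f$ is a multiple of $\prod_j\sin((\theta-\varphi_j)/2)$. So
$\dot f/f=(n-1)^{-1}\sum_j\cot((\theta-\varphi_j)/2)$. The function
\[
H(z)=\frac1{n-1}\sum_j\frac{e^{i\varphi_j}+z}{e^{i\varphi_j}-z}
\]
has positive real part in the unit disc, satisfies $H(0)=1$, and has boundary
values $i\dot f/f$. Hence $\Psi=(1-H)/(1+H)$ is a finite Blaschke product with
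$\Psi(0)=0$. All moments $\av{\Psi(e^{i\theta})^k}$, $k\ge1$, vanish, so
$\Psi(e^{i\theta})$ is uniformly distributed on the circle. Finally,
$|\dot f/f|\ge1$ is equivalent to $\operatorname{Re}\Psi\le0$.
\end{proof}

\begin{lemma}\label{l:scalar}
Let $b=\pi/216$ and
$\psi(x,y)=\big(b-\tfrac14(|x|-|y|)_+^2\big)_+$. For all real $x,y,x',y'$,
\begin{equation}\label{eq:point}
\tfrac12(x-x')^2+\tfrac12(y-y')^2\ \ge\
b\,\mathbf 1_{\{|y'|\ge|x'|\}}-\psi(x,y).
\end{equation}
If $\xi\sim N(0,1)$ and $\zeta\sim N(0,1/3)$ are independent, then
$b/2-\E\psi(\xi,\zeta)\ge\pi/3888$.
\end{lemma}

\begin{proof}
If $|y'|<|x'|$, the right side of \eqref{eq:point} is nonpositive. Otherwise
$|x-x'|+|y-y'|\ge(|x|-|y|)_+$, so the left side is at least
$\frac14(|x|-|y|)_+^2\ge b-\psi(x,y)$.

Let $\Delta=|\xi|-|\zeta|$. Then
$\Prob(\Delta\le0)=\frac2\pi\arctan(1/\sqrt3)=1/3$. With $\phi$ the standard normal
density, the density of $\Delta$ at $t>0$ is
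\[
4\sqrt3\int_0^\infty\phi(t+y)\phi(\sqrt3y)\,dy\le
4\sqrt3\int_0^\infty\phi(y)\phi(\sqrt3y)\,dy=\sqrt{\frac3{2\pi}}=:\rho .
\]
Since $\rho\sqrt b=1/12$, we get
\[
\E\psi(\xi,\zeta)\le\frac b3+\rho\int_0^{2\sqrt b}\Big(b-\frac{t^2}4\Big)dt
=\frac b3+\frac43\rho\,b^{3/2}=\frac{4b}9 .
\]
It remains to note that $b/2-4b/9=\pi/3888$.
\end{proof}

\begin{lemma}\label{l:dist}
Suppose that Assumption \ref{as:spec} holds. Let $V$ be one of the spaces in
$\cV$, let $d=\dim V$, and let $g$ be standard Gaussian in $(V,Q)$. Then
\[
\liminf_{n\to\infty}\ \frac1d\,\E\inf_{f\in\cZ\cap V}Q(g-f)\ \ge\ \frac\pi{3888}.
\]
\end{lemma}

\begin{proof}
Recall that $Q(f)=\av{f^2h}$.

\textit{Step 1: Approximating the weight.}
There are real trigonometric polynomials $q_j$ with $q_j^2\le h$ and $q_j^2\to h$
almost everywhere. To see this, consider $\sqrt h/|\omega|$, set to $+\infty$ at
the zeros of $\omega$. Its lower semicontinuous envelope is at least $1$ and agrees
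with it almost everywhere. The envelope is an increasing limit of continuous
functions $\chi_j\ge1$. Choose trigonometric polynomials with
$\chi_j-1/j\le p_j\le\chi_j$, and put $q_j=\omega p_j$.

Also, for every $\varepsilon\in(0,1)$ there is a real trigonometric polynomial $r$
with $\av{|r^2h-1|}\le\varepsilon$. Indeed, $h^{-1/2}$ belongs to $L^2(h\,d\theta)$,
where trigonometric polynomials are dense. If $h$ is even, $r$ can be taken even.

Fix such an $r$, one polynomial $q=q_j$, and $\eta>0$. Let $m$ bound the degrees of
$q$ and $r$, and let $\Theta=\{|q|\ge\eta\}$. These objects do not depend on $n$.

\textit{Step 2: Controlling the derivative.}
For $e\in V$, all frequencies of $qe$ have modulus at most $\sigma+m$. Parseval's
identity gives $\av{((qe)')^2}\le(\sigma+m)^2\av{q^2e^2}$. On $\Theta$, we have
$|qe'|\le|(qe)'|+\eta^{-1}\|q'\|_\infty|qe|$. Since $q^2\le h$, it follows that,
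uniformly in $e\in V$,
\begin{equation}\label{eq:bern}
\tfrac12\big\langle\mathbf 1_\Theta\,q^2(e^2+\dot e^2)\big\rangle\le(1+o(1))\,Q(e).
\end{equation}

\textit{Step 3: Coupling with a white polynomial.}
Let $V_0\subset V$ consist of the functions with frequencies of modulus at most
$\sigma-m$, equipped with the inner product $\av{f_1f_2}$. Let $g_0$ be standard
Gaussian in $V_0$. Multiplication by $r$ is an injective map from $V_0$ into
$(V,Q)$. Write it as $JA^{1/2}$, where $J$ is an isometry and $A$ is the
compression to $V_0$ of multiplication by $r^2h$.

Any orthonormal basis $(e_a)$ of $V_0$ satisfies $\sum_ae_a(\theta)^2\le n$. So the
trace norm of $A-I$ is at most $n\av{|r^2h-1|}\le\varepsilon n$. We may take
$g=Jg_0+g_1$, where $g_1$ is independent of $g_0$ and standard Gaussian on the
orthogonal complement of $JV_0$. This complement has dimension at most $2m$. Using
$(\sqrt x-1)^2\le|x-1|$ and $n\le3d$, valid for $n\ge3$, we obtain
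\begin{equation}\label{eq:couple}
\E\,Q(g-rg_0)\le\|A^{1/2}-I\|_F^2+2m\le3\varepsilon d+2m .
\end{equation}

\textit{Step 4: The pointwise law.}
Let $G=rg_0$. For $\theta\notin\{0,\pi\}$,
\begin{equation}\label{eq:law}
d^{-1/2}\big(G(\theta),\dot G(\theta)\big)\longrightarrow r(\theta)(\xi,\zeta)
\quad\text{in distribution},
\end{equation}
with $\xi,\zeta$ as in Lemma \ref{l:scalar}. Indeed, apart from a possible
constant function, $V_0$ has an orthonormal basis of functions
$\sqrt2\cos(\nu\theta)$, $\sqrt2\sin(\nu\theta)$, or both, with
$\nu=\sigma-m,\sigma-m-1,\dots>0$. The sums
$\sum_\nu(\nu/\sigma)^ke^{2i\nu\theta}$, $k=0,1,2$, stay bounded for such $\theta$.
So the covariance matrix of $d^{-1/2}(g_0(\theta),\dot g_0(\theta))$ tends to the
diagonal matrix with entries $1$ and $\int_0^1x^2dx=1/3$. The term
$d^{-1/2}r'g_0/\sigma$ in $d^{-1/2}\dot G$ tends to zero.

\textit{Step 5: Conclusion.}
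For $f\in\cZ\cap V$ and $\theta\in\Theta$, apply \eqref{eq:point} with
$(x,y)=d^{-1/2}q\,(G,\dot G)$ and $(x',y')=d^{-1/2}q\,(f,\dot f)$. Integrate over
$\Theta$, and use \eqref{eq:bern} and Lemma \ref{l:boole}. This gives, uniformly in
$f$,
\[
(1+o(1))\frac{Q(G-f)}d\ \ge\
b\Big(\frac12-\av{\mathbf 1_{\Theta^c}}\Big)
-\Big\langle\mathbf 1_\Theta\,\psi\big(d^{-1/2}qG,\,d^{-1/2}q\dot G\big)\Big\rangle .
\]
The right side does not involve $f$, and $\psi$ is bounded, continuous and
nonnegative. By \eqref{eq:law} and dominated convergence,
\[
\liminf_{n\to\infty}\frac1d\,\E\inf_{f\in\cZ\cap V}Q(G-f)\ \ge\
\kappa:=b\Big(\frac12-\av{\mathbf 1_{\Theta^c}}\Big)
-\big\langle\E\psi(qr\xi,qr\zeta)\big\rangle .
\]
By \eqref{eq:couple} and the triangle inequality, the square root of the lower
limit in the lemma is at least $\sqrt{\kappa_+}-\sqrt{3\varepsilon}$. Let
$\eta\to0$, and then let $j\to\infty$ and $\varepsilon\to0$. The measure of
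$\Theta^c$ tends to zero, and $(qr)^2\to1$ in measure. Since $\psi$ is even,
$\kappa\to b/2-\E\psi(\xi,\zeta)$. Lemma \ref{l:scalar} completes the proof.
\end{proof}

\subsection{Uniform concentration inequality}\label{a:conc}

\begin{lemma}\label{l:dev}
Suppose that Assumptions \ref{as:gauss} and \ref{as:spec} hold and that
$K\ge n/4$. With probability at least $1-Ce^{-cn}$, every $S\in\cT$ with
$\|B\|\le n^2$ satisfies
\[
\big|\tr((B-I)(W-I))\big|\le
C\big(\|B-I\|_F\sqrt{\log n}+\|B-I\|\log n+1\big).
\]
The constants depend only on $h$.
\end{lemma}

\begin{proof}
We first check that $\|R\|$ and $\|R^{-1}\|$ are at most $n^C$. Clearly
$\|R\|\le\tr R=n\av h$. A unit vector $u$ satisfies $\av{|f_u|^2}=1$ and
$|f_u|^2\le n$. The zeros of $\omega$ have finite order, so there is
$\tau\ge n^{-C}$ such that $\av{\mathbf 1_{\{|\omega|\le\tau\}}}\le1/(2n)$. Then
$u^*Ru\ge\av{\omega^2|f_u|^2}\ge\tau^2/2$.

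For $a\in\KK^n$, let $L(a)$ be the lower triangular Toeplitz matrix with first
column $a$, and put $a^\sharp=(0,\overline{a_{n-1}},\dots,\overline{a_1})$. The
formula of \cite{GSem} states that
\[
S^{-1}=L(a)L(a)^*-L(a^\sharp)L(a^\sharp)^*,\qquad a=x/\sqrt{x_0},
\]
where $x$ is the first column of $S^{-1}$. Here
$\|a\|^2\le\|S^{-1}\|\le\|B\|\,\|R^{-1}\|\le n^C$. Thus all matrices $B-I$ under
consideration have the form
\[
A(a)=R^{1/2}\big(L(a)L(a)^*-L(a^\sharp)L(a^\sharp)^*\big)R^{1/2}-I,
\qquad\|a\|\le n^C .
\]
On this ball, $a\mapsto A(a)$ is $n^C$-Lipschitz with respect to the Frobenius
norm. The matrices $A(a)$ therefore admit a $1/n$-net in this norm with at most
$\exp(Cn\log n)$ elements.

For a fixed Hermitian matrix $A$ and $t>0$, the Hanson--Wright inequality
\citep{RV} gives
\[
\Prob\Big(|\tr(A(W-I))|>C\big(\|A\|_F\sqrt{t/K}+\|A\|\,t/K\big)\Big)\le2e^{-t}.
\]
Take $t$ to be a large multiple of $n\log n$, and apply the union bound over the
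net. This proves the claim for the elements of the net. Since $K\ge n/4$, the
standard bound on the norm of a Gaussian matrix gives $\|W\|\le C$ with
probability at least $1-2e^{-cn}$. On this event $\|W-I\|_F\le C\sqrt n$. Passing
from the net to an arbitrary $A(a)$ then changes both sides of the claimed
inequality by at most a constant.
\end{proof}

\end{document}
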